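\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}_{d,\theta}}
\newcommand{\CB}{C^{\mathrm{Bayes}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}:}

\title{Exact minimax rates for local nearest neighbour classification\\ without unlabelled data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cannings, Berrett and Samworth (2020) introduced classes of classification problems in which the regression function crosses $1/2$ smoothly and the $d$-dimensional features need only have a finite $\rho$th moment. They showed that a local-$k$-nearest neighbour classifier, given either the feature density or a much larger unlabelled sample, is minimax optimal up to a subpolynomial factor in the sample size $n$. We determine the minimax excess risk up to a constant factor, for every $d$, every $\rho>0$, and with no regularity imposed on the two functions that index the classes. It is attained by a locally weighted nearest neighbour classifier that uses no unlabelled data and does not know $\rho$, and it cannot be improved by knowledge of the feature density. The rate is $o(n^{-4/(d+4)})$ when $\rho>4$, and involves a Dini-type integral when $\rho=4$. When $\rho<4$ it is $n^{-\rho/(\rho+d)}$ times an explicit factor, which is bounded for some classes and unbounded for others. We also prove that the sufficient condition $d\geq5$, $\rho>4d/(d-4)$ for the standard $k$-nearest neighbour classifier to attain the rate $n^{-4/(d+4)}$ is necessary.
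\end{abstract}

\section{Introduction}

Nearest neighbour rules are among the oldest nonparametric classifiers \citep{Fix51,Cover67}. They are universally consistent \citep{Stone77}, and their rates of convergence, like those of other plug-in rules, are well understood when the feature density is bounded away from zero \citep{AT07,Samworth12,CD14}. Features with unbounded support bring a second source of error. Besides the points near the Bayes decision boundary, there are points with few training observations nearby, and either group may determine the rate.

\citet{CBS20}, henceforth CBS, studied this competition over classes $\cP$ indexed by a moment exponent $\rho$, by two constants, and by two functions $g$ and $\ell$. The function $g$ controls the continuity of the Hessian of the regression function, and $\ell$ controls how far regularity may deteriorate where the feature density $f$ is small. For the standard $k$-nearest neighbour classifier they obtained the rate $n^{-4/(d+4)}$ when $d\geq5$ and $\rho>4d/(d-4)$, and $n^{-\rho/(2\rho+d)+\epsilon}$ otherwise. By letting $k$ depend on $f(x)$, they obtained $n^{-4/(d+4)}$ when $\rho>4$ and $n^{-\rho/(\rho+d)+\epsilon}$ when $\rho\leq4$. For unknown $f$, this result assumes that $f$ is globally $\gamma$-H\"older and that at least of order $n^{2+d/\gamma}$ unlabelled observations are available. Their minimax lower bound matches these last two rates up to subpolynomial factors.

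Our main contribution is to close that gap and to dispense with both the unlabelled sample and the H\"older condition. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that
\[
\inf_{C_n}\sup_{P\in\cP}\bigl\{R(C_n)-R(\CB)\bigr\}\asymp\Psi_n,
\]
where $\Psi_n$ is given by the one-dimensional integral~\eqref{eq:rate}. When $\rho>4$ we have $\Psi_n=o(n^{-4/(d+4)})$, so even the oracle classifier of CBS is not exactly rate optimal. When $\rho<4$ and $\ell$ is bounded, $\Psi_n\asymp n^{-\rho/(\rho+d)}$. When $\ell$ is unbounded this remains true for $\rho<2d/(d+1)$, but it fails for $\rho>2d/(d+1)$, so that a subpolynomial factor is then part of the answer. Our second contribution, Theorem~\ref{thm:knn}, gives the exact order of the worst-case excess risk of the standard classifier for every $k$ when $\ell$ is bounded. It also shows that the threshold $4d/(d-4)$ is sharp whether or not $\ell$ is bounded.

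Apart from CBS, the closest work is that of \citet{ZL21}, who choose $k$ from the number of labelled points in a ball of fixed radius. They obtain minimax rates without unlabelled data, as well as lower bounds for the standard classifier, over classes defined by a margin condition, a tail condition $\Prob\{f(X)\leq v\}\leq Cv^\beta$ and a global second-order bias condition. With margin exponent one their rate is $n^{-\min\{\beta,\,4/(d+4+2/\beta)\}}$, up to a logarithm at the transition. This is always polynomially slower than $n^{-4/(d+4)}$, and their bias condition can fail in $\cP$, where smoothness is assumed only near the decision boundary. \citet{GKM16} and \citet{RCS21} treat regression functions that are at most Lipschitz, and obtain rates that are optimal up to logarithmic factors; the latter paper also extracts the tail exponent $\rho/(\rho+d)$ from a $\rho$th moment. For regression with unbounded designs, see \citet{KKW09} and the recent work of \citet{Zam26}.

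Several of our tools are borrowed. The weights in our classifier are a penalised version of the minimax linear weights of \citet{SY78}. We analyse them through the exchangeability of leverage scores, as in \citet{FW02}. Our final selection step is a hold-out argument under a variance condition \citep[cf.][Chapter~8]{Massart07}. The lower bound uses Assouad's method, and perturbs a smooth boundary by small bumps as in CBS. The main additional work lies in turning a bound on average leverage into a bound at the decision boundary, in localising the selection step so that it costs only a constant factor, and in combining all density levels in one lower bound.

Section~\ref{sec:setting} defines the classes. Section~\ref{sec:knn} treats the standard classifier, Section~\ref{sec:local} the locally weighted one, and Section~\ref{sec:lower} the minimax lower bound. Proofs are in Section~\ref{sec:proofs}, and the appendix evaluates the rate.

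We write $B_r(x)$ for the open Euclidean ball, $A^r:=A+B_r(0)$ for $A\subseteq\R^d$, and $\dot f,\ddot f$ for the gradient and Hessian of $f$. Monotonicity is meant in the weak sense unless stated otherwise. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and the parameter $\theta$ introduced below.

\section{Statistical setting}\label{sec:setting}

Let $(X,Y),(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent with distribution $P$ on $\R^d\times\{0,1\}$. Suppose that the marginal distribution $P_X$ has a density $f$, and put $\eta(x):=\Prob(Y=1\mid X=x)$, $\xi:=\eta-1/2$ and $\cS:=\{\xi=0\}$. The Bayes classifier is $\CB:=\one_{\{\xi\geq0\}}$. A classifier $C_n$ built from the $n$ training pairs has risk $R(C_n):=\Prob\{C_n(X)\neq Y\}$ and excess risk
\[
\cE_P(C_n):=R(C_n)-R(\CB)=2\int|\xi(x)|\,\Prob\{C_n(x)\neq\CB(x)\}\,dP_X(x).
\]

Let $\Theta$ be the set of $\theta=(\epsilon_0,M_0,\rho,\ell,g)$ with $\epsilon_0,\rho>0$ and $M_0\geq1$, where $\ell:(0,\infty)\to[1,\infty)$ is decreasing, $g:(0,1)\to(0,1)$ is strictly increasing, and $\ell(v)=o(v^{-\tau})$ and $g(v)=o(v^{\tau})$ as $v\searrow0$, for every $\tau>0$. The class $\cP$ consists of those $P$ for which versions of $f$ and $\eta$ satisfy the following conditions.
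\begin{description}
\item[(A.1)] The continuity points of $f$ form an open set of $P_X$-measure one.
\item[(A.2)] On $\cS$, the density $f$ is at most $M_0$ and is not identically zero. It is twice continuously differentiable on $\cS^{\epsilon_0}$, and for $x_0\in\cS$,
\begin{equation}\label{eq:A2}
\max\Bigl\{\|\dot f(x_0)\|,\sup_{x\in B_{\epsilon_0}(x_0)}\|\ddot f(x)\|_\op\Bigr\}\leq f(x_0)\ell\bigl(f(x_0)\bigr),
\end{equation}
with $0\cdot\ell(0):=0$. For $x\notin\cS^{\epsilon_0}$ and $r\leq\epsilon_0$, the average of $f$ over $B_r(x)$ is at least $\epsilon_0f(x)$ (the minimal mass condition).
\item[(A.3)] On $\cS^{2\epsilon_0}$, the function $\eta$ is twice differentiable, $\|\dot\eta\|$ and $\|\ddot\eta\|_\op$ are at most $M_0$, and $\|\ddot\eta(z)-\ddot\eta(x)\|_\op\leq\epsilon$ whenever $\|z-x\|\leq g(\epsilon)$. On $\cS$ we have $\|\dot\eta\|\geq\epsilon_0M_0$. On $\{f>0\}$, the function $\eta$ is continuous, and $|\xi|\geq1/\ell(f)$ outside $\cS^{\epsilon_0}$.
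\item[(A.4)] $\E\|X\|^\rho\leq M_0$.
\item[(A.5)] If $x\notin\cS^{\epsilon_0}$, then $\xi$ has constant sign on $B_{\epsilon_0}(x)\cap\{f>0\}$.
\end{description}

\begin{remark}
Conditions (A.1)--(A.4) are those of CBS. Condition (A.5) says that the Bayes label cannot change within a ball that misses $\cS$. It is automatic if $\eta$ is continuous on $\R^d$ or if $\{f>0\}$ is convex. CBS use this property without listing it, in Step~4 of the proof of their Theorem~5, and we read it as part of their definition. Without it, one could spread a fixed mass uniformly over an arbitrarily fine periodic array of separated cubes far from $\cS$ and label the cubes arbitrarily, and then no classifier would be uniformly consistent. All distributions in our lower bounds have $f>0$ and $\eta$ continuous on $\R^d$.
\end{remark}

Our upper bounds use neither (A.1) nor the minimal mass condition. For lower bounds some restriction on the constants is needed, because $\cP$ can be empty. We call $\theta$ \emph{non-degenerate} if
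\[
M_0\geq2,\qquad\epsilon_0\leq\min\{\epsilon_*,1/(2M_0)\},\qquad\inf\ell\geq2/\epsilon_0,
\]
where $\epsilon_*>0$ depends only on $d$ and is fixed in Section~\ref{sec:prooflower}. Theorem~4 of CBS has restrictions of the same form.

\section{Worst-case risk of the $k$-nearest neighbour classifier}\label{sec:knn}

Let $\hat C_n^{k\mathrm{nn}}(x)$ equal one if at least half of the $k$ nearest neighbours of $x$ have label one, and zero otherwise. For $z\in(0,1]$, put
\[
\Phi(z):=\begin{cases}
z^{4/d}&\text{if }4/d+4/\rho<1,\\
\{z\log(e/z)\}^{4/d}&\text{if }4/d+4/\rho=1,\\
z^{\rho/(\rho+d)}&\text{if }4/d+4/\rho>1.
\end{cases}
\]

\begin{theorem}\label{thm:knn}
Let $d\in\mathbb N$, $\theta\in\Theta$ and $1\leq k\leq n$.

(i) If $\ell$ is bounded, then $\sup_{P\in\cP}\cE_P(\hat C_n^{k\mathrm{nn}})\lesssim1/k+\Phi(k/n)$.

(ii) If $\theta$ is non-degenerate, then $\sup_{P\in\cP}\cE_P(\hat C_n^{k\mathrm{nn}})\gtrsim1/k+\Phi(k/n)$.
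\end{theorem}

The minimum of $1/k+\Phi(k/n)$ over $k$ is of order $n^{-4/(d+4)}$, $(n^{-1}\log n)^{4/(d+4)}$ and $n^{-\rho/(2\rho+d)}$ in the three cases. The first case is precisely the condition $d\geq5$, $\rho>4d/(d-4)$ of Theorem~1(i) of CBS, which is therefore necessary for the rate $n^{-4/(d+4)}$. For bounded $\ell$, part~(i) replaces the arbitrary $\epsilon$ in the exponent of their Theorem~1(ii) by the exact order.

\section{Locally weighted nearest neighbour classifiers}\label{sec:local}

\subsection{The rate}

The functions $g$ and $\ell$ enter through the regularised versions
\[
\omega(r):=\inf_{\epsilon\in(0,1)}\epsilon\max\Bigl\{1,\frac r{g(\epsilon)}\Bigr\},\qquad
\tilde\ell(v):=\sup_{0<v'\leq v}\frac{v'\ell(v')}{v}.
\]
If $g$ is continuous and $g(\epsilon)/\epsilon$ is increasing, then $\omega=g^{-1}$ near zero. If $v\ell(v)$ is increasing, then $\tilde\ell=\ell$. In general, $\omega(r)$ and $v\tilde\ell(v)$ are increasing, while $\omega(r)/r$ and $\tilde\ell(v)$ are decreasing. Moreover $\omega(g(\epsilon))\leq\epsilon$, so $\omega(0+)=0$, and the growth conditions on $g$ and $\ell$ give $\omega(r)=r^{o(1)}$ and $\tilde\ell(r)=r^{o(1)}$ as $r\searrow0$. Put
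\[
b(h):=h^2\omega(h)/\omega(1),\qquad w(v):=\tilde\ell(v)^{-1/2}\in(0,1].
\]
Then $b(1)=1$, and for $\lambda\geq1$,
\begin{equation}\label{eq:scale}
\lambda^2b(h)\leq b(\lambda h)\leq\lambda^3b(h),\qquad w(v)\leq w(\lambda v)\leq\lambda^{1/2}w(v).
\end{equation}
For $v\in[1/n,1]$, let $h=h_n(v)\in(0,1]$ be the unique solution of
\begin{equation}\label{eq:h}
nv\,h^{d-1}\,b(h)^2\min\bigl[h,\max\{b(h),w(v)\}\bigr]=1,
\end{equation}
and let $\delta_n(v):=b(h_n(v))$ and $s_n(v):=\max\{\delta_n(v),w(v)\}$. With $p:=1+d/\rho$, define
\begin{equation}\label{eq:rate}
\Psi_n:=\biggl[\int_{1/n}^1\biggl\{\frac{\delta_n(v)^{2p}}{s_n(v)^{p-1}}+\frac{\one_{\{nv\leq\ell(v)^2\}}}{(nv)^{p/2}}\biggr\}\,dv\biggr]^{1/p}.
\end{equation}

Informally, $v$ is a density level. A piece of the decision boundary at that level may lie in a layer of mass as thin as $s_n(v)$. Equation~\eqref{eq:h} balances bias and variance in such a layer, and $\delta_n(v)$ is the accuracy with which the boundary can then be located. The second term in~\eqref{eq:rate} comes from regions away from $\cS$, where (A.3) allows $|\xi|$ to be as small as the noise level $(nv)^{-1/2}$. The exponent $p$ records how many such regions the moment condition can accommodate. Corollary~\ref{cor:rates} gives closed forms.

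\subsection{The classifier}

Put $a:=\epsilon_0/20$ and $n_1:=\lceil n/2\rceil$. Given $x$, let $k(x)$ be the number of $X_1,\ldots,X_{n_1}$ at distance at most $a$ from $x$, and write $(X_{(i)},Y_{(i)})$, $i\leq k(x)$, for these neighbours and their labels. Let $\Pi(y)$ be the vector of all monomials in $y\in\R^d$ of degree at most two. Choose $W\in\R^{k(x)}$ to minimise the strictly convex function
\begin{equation}\label{eq:weights}
\sum_iW_i^2+\Bigl\{\sum_i|W_i|\,b(\|X_{(i)}-x\|)\Bigr\}^2+\Bigl\|\sum_iW_i\,\Pi(X_{(i)}-x)-\Pi(0)\Bigr\|^2,
\end{equation}
and set
\[
\hat\xi(x):=\sum_iW_i(Y_{(i)}-1/2),\qquad\tilde C(x):=\one_{\{\hat\xi(x)\geq0\}}.
\]
The effective number of neighbours is thus determined by the design, and no density estimate is needed.

The weights may be negative. This reduces the bias near $\cS$, but can do harm elsewhere, since $\eta$ need not be smooth there. We therefore use the remaining data to compare $\tilde C$ with a local majority vote. Partition $\R^d$ into a grid of cubes of diameter $a$, called \emph{cells}, and for a cell $G$ let $\phi_G(x):=\{1-\dist(x,G)/a\}_+$. On $G$, let $\hat C_n$ agree with whichever of the three classifiers $C\in\{0,1,\tilde C\}$ minimises
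\[
\sum_{i=n_1+1}^n\phi_G(X_i)\one_{\{C(X_i)\neq Y_i\}},
\]
with ties broken in a fixed order.

\begin{theorem}\label{thm:upper}
For every $d\in\mathbb N$, $\theta\in\Theta$ and $n\geq2$,
\[
\sup_{P\in\cP}\cE_P(\hat C_n)\lesssim\Psi_n.
\]
\end{theorem}

The classifier depends on $\epsilon_0$ and $g$, but not on $\rho$, $\ell$ or $M_0$. If $g$ is unknown, one may use $b(h)=h^2$; the same proof then gives the bound with $\omega\equiv1$. The tapering in $\phi_G$ matters: it keeps the variance of the comparison small when $\cS$ only just enters the region on which the comparison is made.

\section{Minimax lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $d\in\mathbb N$ and let $\theta\in\Theta$ be non-degenerate. For every $n\geq2$,
\[
\inf_{C_n}\sup_{P\in\cP}\cE_P(C_n)\gtrsim\Psi_n.
\]
This remains true if $C_n$ may depend on $f$, and if the supremum is restricted to those $P$ for which $f$, $\dot f$ and $\ddot f$ are bounded on $\R^d$ by a suitable constant depending only on $d$.
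\end{theorem}

Hence $\Psi_n$ is the minimax rate over $\cP$. It is also the minimax rate over the H\"older subclasses $\cP\cap\mathcal Q_{d,\gamma,\lambda}$ of CBS, for large enough $\lambda$ and with any amount of unlabelled data.

\begin{corollary}\label{cor:rates}
Let $h_*=h_{*,n}$ solve $nh_*^db(h_*)^2=1$.

(i) If $\rho>4$, then $\Psi_n=o(n^{-4/(d+4)})$. If in addition $\rho>6$, or $\omega(2r)/\omega(r)\to1$ as $r\searrow0$, then $\Psi_n\asymp n^{-4/(d+4)}\omega(h_*)^{2d/(d+4)}$.

(ii) If $\rho=4$ and $\ell$ is bounded, then
\[
\Psi_n\asymp\biggl\{\frac1n\int_{h_*}^1\omega(h)^{d/2}\,\frac{dh}h\biggr\}^{4/(d+4)}.
\]

(iii) If $\rho<4$ and $\ell$ is bounded, or if $\rho<2d/(d+1)$, then $\Psi_n\asymp n^{-\rho/(\rho+d)}$.

(iv) If $2d/(d+1)<\rho\leq4$ and $\ell$ is unbounded, then $n^{\rho/(\rho+d)}\Psi_n\to\infty$.
\end{corollary}

The construction in Theorem~4 of CBS uses a single density level, governed by a parameter $\nu$. Under their regularity condition on $g$, it gives the rate in~(i) on taking $\nu=0$, and the rate in~(iii) on taking $\nu$ of order $\log n$. In those two cases the novelty is the upper bound. The integral in~(ii) and the divergence in~(iv) require the new constructions of Section~\ref{sec:prooflower}.

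\begin{example}
Let $g(\epsilon)=e^{-1/\epsilon}$, so that $\omega(r)=1/\log(1/r)$ for small $r$, and let $\ell$ be bounded. The minimax rate is $n^{-4/(d+4)}(\log n)^{-2d/(d+4)}$ for $\rho>4$ and $n^{-\rho/(\rho+d)}$ for $\rho<4$. For $\rho=4$, it is $n^{-4/5}(\log n)^{2/5}$ when $d=1$, it is $n^{-2/3}(\log\log n)^{2/3}$ when $d=2$, and it is $n^{-4/(d+4)}$ when $d\geq3$.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Let $P\in\cP$, and note that (A.3) forces $\epsilon_0\leq1$. Write $t(x):=\dist(x,\cS)$, $\kappa:=\epsilon_0M_0/2$ and $c_1:=a/4$. The set $\cS$ is closed. If $x\in\cS^{\epsilon_0}$ and $x_0$ is a nearest point of $\cS$, then $x-x_0$ is parallel to $\dot\eta(x_0)$, so Taylor's theorem gives
\begin{equation}\label{eq:dist}
\kappa t(x)\leq|\xi(x)|\leq M_0t(x)\qquad(x\in\cS^{\epsilon_0}).
\end{equation}
For $x_0\in\cS$ and $\mathbf e:=\dot\eta(x_0)/\|\dot\eta(x_0)\|$, we have $\mathbf e^T\dot\xi\geq\kappa$ on $B_{\epsilon_0/2}(x_0)$. Integrating along lines parallel to $\mathbf e$, we find for Borel $Q\subseteq B_{\epsilon_0/2}(x_0)$ of diameter at most $r$, and Borel $F\geq0$, that
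\begin{equation}\label{eq:lines}
\int_QF(|\xi(x)|)\,dx\lesssim r^{d-1}\int_0^\infty F(\tau)\,d\tau.
\end{equation}
In particular, the part of $B_{\epsilon_0/2}(x_0)$ on which $t\leq\tau$ has volume $\lesssim\tau$. Next, if $B$ is convex, misses $\cS$ and has diameter less than $\epsilon_0$, then
\begin{equation}\label{eq:sign}
\text{on $B\cap\{f>0\}$, $\xi$ has constant sign and }|\xi|\geq\min\{\kappa t,1/\ell(f)\}.
\end{equation}
The sign is constant by continuity if $B\subseteq\cS^{\epsilon_0}$, and by (A.5) otherwise.

The following lemma rests on the classical fact that the gradient of a non-negative function is controlled by its value and its Hessian \citep{Glaeser63}.

\begin{lemma}\label{lem:density}
Suppose that $f(x)\geq v>0$ and $t(x)\leq c_1w(v)$. If $\|z-x\|\leq c_1w(v)$, then $1/2\leq f(z)/f(x)\leq2$ and $\|\dot f(z)\|\lesssim f(x)/w(v)$.
\end{lemma}

\begin{proof}
Let $x_0\in\cS$ be nearest to $x$, and write $w:=w(v)$ and $\bar v:=\max\{v,f(x_0)\}$. The right-hand side of~\eqref{eq:A2} is at most $\bar v/w^2$. This follows from the monotonicity of $\ell$ if $f(x_0)\geq v$, and from the definition of $\tilde\ell$ otherwise. Hence
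\[
|f(x_0+y)-f(x_0)-y^T\dot f(x_0)|\leq\bar v\|y\|^2/(2w^2)\qquad(\|y\|<\epsilon_0).
\]
Taking $\|y\|=\epsilon_0w/2$ and using $f\geq0$, we get $\|\dot f(x_0)\|\leq3\bar v/(\epsilon_0w)$. Since $c_1=\epsilon_0/80$, it follows that $|f(x_0+y)-f(x_0)|\leq\bar v/4$ and $\|\dot f(x_0+y)\|\lesssim\bar v/w$ for $\|y\|\leq2c_1w$. The choice $y=x-x_0$ gives $\bar v\leq f(x_0)+\bar v/4$. Thus $\bar v/4\leq f(x_0)/3$, and both claims follow.
\end{proof}

We now discretise the rate. For $0\leq j\leq J:=\lfloor\log_2n\rfloor$, let $v_j:=2^j/n$, and let $h_j,\delta_j,s_j,w_j$ be the values of $h_n,\delta_n,s_n,w$ at $v_j$. Put
\begin{equation}\label{eq:rj}
r_j:=v_j\delta_j^2=\frac1{nh_j^{d-1}(h_j\wedge s_j)},\qquad\gamma_j:=\frac{\delta_j^2}{s_j},\qquad\Lambda_j:=r_j\gamma_j^{p-1}.
\end{equation}
Then $h_0=\gamma_0=1$ and $\Lambda_0=1/n$. By~\eqref{eq:scale}, multiplying $h$ by $\lambda\geq1$ multiplies the left-hand side of~\eqref{eq:h} by a factor in $[\lambda^{d+3},\lambda^{d+8}]$, while multiplying $v$ by $\lambda$ multiplies it by a factor in $[\lambda,\lambda^{3/2}]$. Therefore
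\begin{equation}\label{eq:hscale}
\lambda^{-1}\leq h_n(\lambda v)/h_n(v)\leq\lambda^{-1/(d+8)}.
\end{equation}
It follows that consecutive terms of each of the sequences above are comparable, and that $h_j$, $\delta_j$ and $\gamma_j=\min(\delta_j,\delta_j^2/w_j)$ decrease geometrically. Let $j_0$ be the largest $j\leq J$ with $\delta_j\geq w_j$. Then
\begin{equation}\label{eq:j0}
s_j=\gamma_j=\delta_j\quad(j\leq j_0),\qquad s_j=w_j\quad(j>j_0).
\end{equation}
Let $J'$ be the largest $j\leq J$ with $2^j\leq\ell(v_j)^2$. For $j\leq J'$, put $r_j':=2^{j/2}/n$ and $\gamma_j':=2^{-j/2}$. Splitting~\eqref{eq:rate} at the points $v_j$ gives, for $n\geq2$,
\begin{equation}\label{eq:discrete}
\Psi_n^p\asymp\Sigma_1+\Sigma_2,\qquad\Sigma_1:=\sum_{j=0}^J\Lambda_j,\qquad\Sigma_2:=\sum_{j=0}^{J'}r_j'(\gamma_j')^{p-1}.
\end{equation}

The moment condition enters only through the next lemma. In it, $(r_j)$ and $(\gamma_j)$ are general sequences; one should think of a region that has mass $r_j/\gamma_j$ and contributes $r_j$ to the excess risk.

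\begin{lemma}\label{lem:alloc}
Let $r_j,\gamma_j\geq0$ for $0\leq j\leq N$, and suppose that $\Sigma:=\sum_jr_j\gamma_j^{p-1}>0$.

(a) Let $G$ range over a grid of cubes with diameter $\asymp1$, and let $m_G:=P_X(G^{2a})$. If $0\leq L_G\lesssim\sum_{i<j}r_i+\gamma_jm_G$ for all $G$ and all $j\leq N$, then $\sum_GL_G\lesssim\Sigma^{1/p}+\gamma_N$.

(b) Suppose that $\gamma_j>0$, that $\gamma_{j+1}/\gamma_j$ is at most a constant less than one, and that $\sum_jr_j/\gamma_j\leq2$. Then there are disjoint finite sets $Z_j\subseteq6\mathbb Z^d\setminus\{0\}$ with
\[
\sum_j\frac{r_j}{\gamma_j}\sum_{z\in Z_j}\|z\|^\rho\lesssim1\qquad\text{and}\qquad\sum_j|Z_j|r_j\gtrsim\Sigma^{1/p}.
\]
\end{lemma}

\begin{proof}
(a) Let $\mu:=\Sigma^{1/p}+\gamma_N$ and let $x_G$ be the centre of $G$. For each $G$, use the least $j$ with $\gamma_j\leq\mu(1+\|x_G\|^\rho)$. By (A.4), the terms $\gamma_jm_G$ have sum $\lesssim\mu$. The term $r_i$ occurs only for cubes with $1+\|x_G\|^\rho<\gamma_i/\mu$, and there are $\lesssim(\gamma_i/\mu)^{p-1}$ of these. The total is $\lesssim\mu+\mu^{1-p}\Sigma\leq2\mu$.

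(b) Let $\mu^p:=\Sigma/4$. List the non-zero lattice points in order of increasing norm, and allot them in turn to $Z_N,Z_{N-1},\ldots,Z_0$, with $|Z_j|=\lfloor(\gamma_j/\mu)^{p-1}\rfloor$. Since $\sum_{i\geq j}|Z_i|\lesssim(\gamma_j/\mu)^{d/\rho}$, every $z\in Z_j$ has $\|z\|^\rho\lesssim\gamma_j/\mu$. The first sum is therefore $\lesssim\Sigma/\mu^p=4$. The indices with $\gamma_j<\mu$ contribute at most $\mu^p\sum_jr_j/\gamma_j\leq\Sigma/2$ to $\Sigma$. Hence the second sum is at least $\mu^{1-p}\Sigma/4=\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Since $\Psi_n^p\gtrsim1/n$, we may assume that $n$ is large, and in particular that $n\geq4$ and $J'<J$. Call a cell $G$ \emph{near} if $\dist(G,\cS)<2a$, and \emph{far} otherwise. Steps~1--3 bound the error of $\tilde C$ around a near cell, Step~4 analyses the selection, and Step~5 sums over cells.

In Steps~1--3, fix a near cell $G$. Then $G^{7a}\subseteq B_{\epsilon_0/2}(x_0)$ for some $x_0\in\cS$. By the volume bound following~\eqref{eq:lines}, for $r\leq a$ the set $\{x\in G^a:t(x)\leq\tau\}$ meets $\lesssim(\tau+r)r^{-d}$ cubes of any grid of diameter $r$. The same bound holds for the size of its $r$-separated subsets. Write
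\[
l(x):=|\xi(x)|\,\Prob\{\tilde C(x)\neq\CB(x)\},\qquad L(T):=\int_Tl\,dP_X,\qquad H(\tau,u):=\min(\tau,u^2/\tau^3).
\]
The function $H$ is increasing in $u$, and satisfies $H(\tau,u)\leq u/\tau$ and $\int_0^\infty H(\tau,u)\,d\tau=u$.

\step{1} Let $h\in(0,1]$ and let $A$ be a Borel set of diameter at most $ah$. We construct a deterministic function $u_A:\R^d\to[0,1]$ such that
\begin{align}
l(x)&\lesssim H\bigl(|\xi(x)|,u_A(x)\bigr)&&(x\in A\cap G^a),\label{eq:ua}\\
\int_Au_A\,dP_X&\lesssim n^{-1}+b(h)^2P_X(A),\label{eq:ub}\\
u_A(x)&\lesssim r^{-d}\int_{B_r(x)}u_A(z)\,dz&&(x\in\R^d,\ r>0).\label{eq:uc}
\end{align}

Let $\hat\sigma^2(x)$ be the minimum value of~\eqref{eq:weights}. The choice $W=0$ shows that $\hat\sigma^2\leq1$. Let $x\in G^a$ and $\|z-x\|\leq a$. Dividing the segment from $x$ to $z$ into pieces of length at most $g(\epsilon)$ gives $\|\ddot\xi(z)-\ddot\xi(x)\|_\op\leq2\omega(\|z-x\|)$. So the quadratic Taylor polynomial of $\xi$ at $x$ has error $\lesssim b(\|z-x\|)$ at $z$, and its coefficients are $\lesssim1$. Conditionally on the features, the bias of $\hat\xi(x)$ is therefore $\lesssim\hat\sigma(x)$, and its fourth central moment is at most $3(\sum_iW_i^2)^2\leq3\hat\sigma^4(x)$. An error at $x$ requires $|\hat\xi(x)-\xi(x)|\geq|\xi(x)|$, so Markov's inequality gives
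\begin{equation}\label{eq:markov}
l(x)\lesssim H\bigl(|\xi(x)|,\{\E\hat\sigma^4(x)\}^{1/2}\bigr).
\end{equation}

If $P_X(A)=0$, take $u_A\equiv1$. Otherwise let $N$ be the number of the first $\lfloor n_1/2\rfloor$ features that lie in $A$, let $k:=\min\{N,\lceil b(h)^{-2}\rceil\}$, and let $X_1',\ldots,X_k'$ be the first $k$ of them. With $q$ ranging over polynomials of degree at most two, and $\inf\emptyset:=\infty$, define
\[
U(x):=1\wedge\inf\Bigl\{\sum_{i=1}^kW_i^2:\sum_{i=1}^kW_iq(X_i')=q(x)\text{ for all }q\Bigr\},\qquad u_A(x):=\E U(x).
\]
For $x\in A$, such weights may be used in~\eqref{eq:weights}, and they make its last term vanish. Since $kb(h)^2\leq2$, the Cauchy--Schwarz inequality gives $\hat\sigma^2(x)\leq3U(x)$. The next $\lfloor n_1/2\rfloor$ features provide an independent copy of this bound. Hence $\E\hat\sigma^4(x)\leq9u_A(x)^2$, and~\eqref{eq:ua} follows from~\eqref{eq:markov}.

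For~\eqref{eq:ub}, draw $X_0'$ independently from $P_X(\cdot\mid A)$. Let $\Gamma$ be the orthogonal projection of $\R^{k+1}$ onto the space of vectors $(q(X_0'),\ldots,q(X_k'))$. Its trace is at most $D:=\binom{d+2}2$, and the points are exchangeable given $N$, so $\E(\Gamma_{00}\mid N)\leq D/(k+1)$. If $\Gamma_{00}\leq1/2$, the weights $\Gamma_{0i}/(1-\Gamma_{00})$, $1\leq i\leq k$, reproduce $q(X_0')$ and have sum of squares $\Gamma_{00}/(1-\Gamma_{00})$. Thus $U(X_0')\leq2\Gamma_{00}$ in all cases, and
\[
\int_Au_A\,dP_X\leq2DP_X(A)\Bigl\{\E\frac1{N+1}+b(h)^2\Bigr\}\lesssim\frac1n+b(h)^2P_X(A).
\]

Finally, every quadratic satisfies $q(x)=3q(x+y)-3q(x+2y)+q(x+3y)$. Combining weights accordingly gives $U(x)\leq19\sum_{m=1}^3U(x+my)$. We obtain~\eqref{eq:uc} by taking expectations and averaging over $y\in B_{r/3}(0)$.

\step{2} Let $h\in(0,1]$ and let $T\subseteq G^a$ be Borel. We prove two estimates. First, if $t\asymp\tau$ on $T$, then
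\begin{equation}\label{eq:E1}
L(T)\lesssim\frac1{nh^{d-1}(h\wedge\tau)}+\frac{b(h)^2}\tau P_X(T).
\end{equation}
Second, if $f\geq v$ and $t\leq c_1w$ on $T$, where $w=w(v)$, then
\begin{equation}\label{eq:E2}
L(T)\lesssim\frac1{nh^{d-1}(h\wedge w)}+\frac{b(h)^2}wP_X(T^{c_1w}).
\end{equation}

For~\eqref{eq:E1}, intersect $T$ with the $\lesssim(\tau+h)h^{-d}$ cubes of a grid of diameter $ah$ that meet it. Apply \eqref{eq:ua} and~\eqref{eq:ub} to each piece, using $H(|\xi|,u)\lesssim u/\tau$, and add.

For~\eqref{eq:E2}, let $\{y_m\}$ be a maximal $(c_1w/2)$-separated subset of $T$. It has $\lesssim w^{1-d}$ points. The sets $T_m:=T\cap B_{c_1w/2}(y_m)$ cover $T$, and the balls $B_m^*:=B_{c_1w}(y_m)\subseteq T^{c_1w}$ have bounded overlap. By Lemma~\ref{lem:density}, $f\asymp f(y_m)$ on $B_m^*$.

Suppose that $h\leq w$. For $x\in T_m$, take $A=B_{c_1h/2}(x)\subseteq B_m^*$. Then \eqref{eq:uc} and~\eqref{eq:ub} give $u_A(x)\lesssim\{nf(y_m)h^d\}^{-1}+b(h)^2$. By \eqref{eq:ua} and~\eqref{eq:lines},
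\[
L(T_m)\lesssim w^{d-1}\Bigl\{\frac1{nh^d}+b(h)^2f(y_m)\Bigr\}\lesssim\frac{w^{d-1}}{nh^d}+\frac{b(h)^2}wP_X(B_m^*),
\]
and we sum over $m$.

Suppose instead that $h>w$. Group the points $y_m$ according to the cube containing them in a grid of diameter $ah/2$. There are $\lesssim h^{1-d}$ groups. For each group, let $A$ be the union of its balls $B_m^*$, which has diameter at most $ah$. For $m$ in the group and $x\in T_m$, \eqref{eq:uc} gives
\[
u_A(x)\lesssim\frac1{f(y_m)w^d}\int_{B_m^*}u_A\,dP_X.
\]
Hence $L(T_m)\lesssim w^{-1}\int_{B_m^*}u_A\,dP_X$, by \eqref{eq:ua} and~\eqref{eq:lines}. By~\eqref{eq:ub}, the group contributes $\lesssim w^{-1}\{n^{-1}+b(h)^2P_X(A)\}$. The sets $A$ have bounded overlap, so~\eqref{eq:E2} follows.

\step{3} We show that, for every $0\leq j\leq J$,
\begin{equation}\label{eq:cell}
L(G^a)\lesssim\sum_{i\leq j}r_i+\gamma_jm_G.
\end{equation}
Let $i_0:=j\wedge j_0$, let $D_j:=\{x\in G^a:t(x)\leq c_1s_j\}$, and let
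\[
D_i:=\{x\in G^a:t(x)\leq c_1s_i,\ f(x)<v_{i+1}\}\qquad(i_0\leq i<j).
\]
Then $G^a$ is covered by $D_{i_0}$, the sets $D_i\setminus D_{i-1}$ with $i_0<i\leq j$, and $G^a\setminus D_j$.

By \eqref{eq:dist} and~\eqref{eq:j0}, $L(D_{i_0})\lesssim\gamma_{i_0}P_X(D_{i_0})$. Let $i_0<i\leq j$, so that $s_i=w_i$. A point of $D_i\setminus D_{i-1}$ either lies in $T_i:=D_i\cap\{f\geq v_i\}$ or has $c_1s_{i-1}<t\leq c_1s_i$. Apply \eqref{eq:E2} to the former set and \eqref{eq:E1}, with $\tau=s_i$, to the latter, taking $h=h_i$ in both. By~\eqref{eq:rj},
\[
L(D_i\setminus D_{i-1})\lesssim r_i+\gamma_i\bigl\{P_X(D_i)+P_X(T_i^{c_1s_i})\bigr\}.
\]
When $i=j$, the probabilities in these bounds are at most $m_G$. When $i<j$, we have $f\leq4v_i$ and $t\leq2c_1s_i$ on the sets concerned, by Lemma~\ref{lem:density}. Their probabilities are then $\lesssim v_is_i=r_i/\gamma_i$.

It remains to treat $G^a\setminus D_j$. Divide it into the shells $2^mc_1s_j<t\leq2^{m+1}c_1s_j$, $m\geq0$, which are empty unless $2^ms_j\leq16$. On the $m$th shell, use~\eqref{eq:E1} with $\tau=2^ms_j$ and $h=\min(1,2^{m/6}h_j)$. Then $h\geq h_j$ and $h\wedge\tau\gtrsim2^{m/6}(h_j\wedge s_j)$, while $b(h)^2/\tau\leq\gamma_j$ by~\eqref{eq:scale}. The shells therefore contribute $\lesssim\sum_m2^{-m/6}r_j+\gamma_jm_G$, which proves~\eqref{eq:cell}.

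\step{4} Let $G$ be any cell, write $\phi:=\phi_G$, and condition on the first $n_1$ observations. Put
\[
\Delta(C):=2\int\phi|\xi|\one_{\{C\neq\CB\}}\,dP_X,\qquad\Delta_*:=\min\{\Delta(0),\Delta(1)\}.
\]
Suppose that $\tau,\pi>0$ satisfy
\begin{equation}\label{eq:var}
\int_{\{|\xi|<\tau\phi\}}\phi^2\,dP_X\lesssim\pi+\Delta_*/\tau.
\end{equation}
Let $C_G$ be the selected candidate, and let $C'$ minimise $\Delta$ among the three. We show that
\begin{equation}\label{eq:select}
\E\Delta(C_G)\lesssim\Delta(C')+E_G,\qquad E_G:=\min\Bigl\{m_G,\ \sqrt{\frac{m_G}n},\ \frac1{n\tau}+\sqrt{\frac\pi n}\Bigr\}.
\end{equation}
Let $C$ be a candidate with $\Delta(C)>2\Delta(C')$. One of $C$ and $C'$ is constant, so $\Delta(C)\geq\Delta_*$. The variable $\zeta:=\phi(X)(\one_{\{C(X)\neq Y\}}-\one_{\{C'(X)\neq Y\}})$ has mean $\Delta(C)-\Delta(C')\geq\Delta(C)/2$. Its second moment is $\int_{\{C\neq C'\}}\phi^2\,dP_X\leq m_G$. Splitting this integral according to whether $|\xi|<\tau\phi$ shows also that $\E\zeta^2\lesssim\pi+\Delta(C)/\tau$. By Chebyshev's inequality,
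\[
\Delta(C)\,\Prob(C\text{ is selected})\lesssim\min\Bigl\{\Delta(C),\frac{\E\zeta^2}{n\Delta(C)}\Bigr\}\lesssim E_G,
\]
where we also used $\Delta(C)\leq m_G$. This proves~\eqref{eq:select}.

\step{5} Let $L_G$ be the contribution of $G$ to $\cE_P(\hat C_n)$. Since $\phi=1$ on $G$, it is at most the unconditional expectation of $\Delta(C_G)$. It is also at most $m_G$.

Suppose that $G$ is far. By~\eqref{eq:sign}, $\Delta(C')=0$, and $|\xi|\geq c/\ell(f)$ on $G^a\cap\{f>0\}$, where $c:=\min(1,\kappa a)$. Let $\lambda:=2^{(J'+1)/2}$. If $f\geq v_{J'+1}=\lambda^2/n$, then $\ell(f)<\lambda$. So~\eqref{eq:var} holds with $\tau=c/\lambda$ and $\pi=\lambda^2/n$, and
\[
L_G\lesssim\min\bigl(m_G,\sqrt{m_G/n},\,r'_{J'}\bigr).
\]
Since $\sqrt{m_G/n}\leq r_j'+\gamma_j'm_G$ and $r_j'=\sqrt2\,r_{j-1}'$, Lemma~\ref{lem:alloc}(a) applies with $N=J'+1$ and $r_N'=\gamma_N':=0$. The far cells thus contribute $\lesssim\Sigma_2^{1/p}$.

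Suppose that $G$ is near. We claim that $\tau$ and $\pi$ can be chosen so that $E_G$ is bounded by a multiple of the right-hand side of~\eqref{eq:cell}. Note that $r_j\geq1/(ns_j)$ for all $j$. If $j\leq j_0$, take $\pi=1$ and any $\tau$; the claim follows from $\sqrt{m_G/n}\leq1/(ns_j)+s_jm_G$ and~\eqref{eq:j0}. If $j>j_0$, let $i:=j_0+1$, so that $s_i=w_i\asymp\delta_i$, and take $\tau:=\kappa c_1w_i/2$ and $\pi:=v_iw_i$. Then $1/(n\tau)\lesssim r_i$ and $\pi/n\asymp r_i/(ns_i)\leq r_i^2$, so it remains to verify~\eqref{eq:var}.

On $\{|\xi|<\tau\phi\}$ we have $t\leq c_1w_i$. The part of this set on which $f<v_i$ therefore has probability $\lesssim\pi$. Call the other part $T$, and define
\[
F_\pm(x):=x\pm c_1w_i\phi(x)\mathbf e,
\]
with $\mathbf e$ the unit vector for which $\mathbf e^T\dot\xi\geq\kappa$ on $G^{7a}$. The function $c_1w_i\phi$ is $(1/4)$-Lipschitz, so $F_\pm$ are bijections of $\R^d$ with $2$-Lipschitz inverses. For $x\in T$, using Lemma~\ref{lem:density} for the second inequality,
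\[
\phi(F_\pm(x))\geq\phi(x)/2,\qquad f(F_\pm(x))\geq f(x)/2,\qquad\pm\xi(F_\pm(x))\geq\tau\phi(x).
\]
Writing $\xi_\pm$ for the positive and negative parts of $\xi$, we deduce that
\[
\tau\int_T\phi^2f\leq4\int(\phi\,\xi_\pm f)\circ F_\pm\leq2^{d+2}\int\phi\,\xi_\pm f.
\]
The two integrals on the right are $\Delta(0)/2$ and $\Delta(1)/2$. This proves~\eqref{eq:var}, and hence the claim.

Now $\E\Delta(C')\leq\E\Delta(\tilde C)\leq2L(G^a)$. So \eqref{eq:cell}, \eqref{eq:select} and $r_j\asymp r_{j-1}$ give $L_G\lesssim\sum_{i<j}r_i+\gamma_jm_G$ for $1\leq j\leq J$, and the case $j=0$ is trivial. By Lemma~\ref{lem:alloc}(a), the near cells contribute $\lesssim\Sigma_1^{1/p}+\gamma_J$. Finally $\gamma_J^p=\Lambda_J/(v_Js_J)\lesssim\Sigma_1$, because $v_J>1/2$ and $s_J\geq w(1/2)$. The theorem follows from~\eqref{eq:discrete}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:prooflower}

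We construct one family of distributions for each of $\Sigma_1$ and $\Sigma_2$. Constants are chosen in the following order: first $\epsilon_*\leq1/16$ small, depending only on $d$; then $c_2\leq\epsilon_0/4$ small and $C_1\geq1$ large; then $\alpha\leq1/2$ small, depending on $d$ and $\theta$; and last $\beta>0$ small, which may depend also on $n$. Implicit constants in upper bounds do not depend on $\alpha$ or $\beta$.

\step{1} We describe the families. Let $\varphi:\R\to[0,1]$ be smooth, even, decreasing on $[0,\infty)$, equal to one on $[-1/2,1/2]$ and equal to zero outside $(-1,1)$. Let $\chi$ denote truncation to $[-1/4,1/4]$. We use a finite set of \emph{sites} $z\in6\mathbb Z^d$, including the origin, and on $B_3(z)$ we write $y=y(x):=\|x-z\|^2/4-1$. Outside these balls, $\xi:=1/4$. The density is
\[
f(x):=\beta\exp\{-(1+\|x\|^2)^{1/2}\}+\sum_zf^{(z)}(x),
\]
where $f^{(z)}$ is supported in $B_3(z)$. We call the first term the background. At the origin, $\xi:=\chi(y)$, and $f^{(0)}$ is the multiple of $\varphi(\|x\|)$ that makes $\int f=1$. The other sites are of two types.

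\emph{Type I.} Let $K:=\tilde\ell(1/2)$. Call $j\leq J$ \emph{admissible} if $j\leq j_0$ or $\tilde\ell(v_j)\leq K\ell(v_j/2)$. Fix an admissible $j$, and drop it from the notation. There is $v'\in(0,v]$ with
\begin{equation}\label{eq:vprime}
v'\ell(v')\geq v/(2Ks^2).
\end{equation}
Indeed, for $j\leq j_0$ this follows from $\tilde\ell(v)\geq s^{-2}$, and for $j>j_0$ we take $v':=v/2$. Let $s':=\min(1/2,C_1s)$. Choose $\gtrsim h^{1-d}$ points $x_m$ on the sphere $\{y=0\}$, at mutual distances at least $h$. For signs $\sigma_m\in\{-1,1\}$, a Type~I site of level $j$ has
\begin{align*}
\xi(x)&:=\chi(y)+c_2\delta\sum_m\sigma_m\varphi\Bigl(\frac{8\|x-x_m\|}h\Bigr),\\
f^{(z)}(x)&:=\alpha v'\varphi\Bigl(\frac y{s'}\Bigr)+\one_{\{j\leq j_0\}}\,\alpha^2v\sum_m\varphi\Bigl(\frac{16\|x-x_m\|}h\Bigr)\varphi\Bigl(\frac{2y}{c_2\delta}\Bigr).
\end{align*}
We call the two parts of $f^{(z)}$ the layer and the patches. The patches lie between the two possible positions of the boundary. The site has mass $\int f^{(z)}\lesssim\alpha vs=\alpha r_j/\gamma_j$.

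\emph{Type II.} For $j\leq J'$ and a single sign $\sigma$, put $f^{(z)}(x):=\alpha v_j\varphi(\|x-z\|)$, which has mass $\lesssim\alpha r_j'/\gamma_j'$. Let $\xi:=\sigma\min(1/4,2^{-j/2})$ on $B_1(z)$, and interpolate linearly in $\|x-z\|$ to the value $\sigma/4$ at $\|x-z\|=3/2$. Beyond that radius, let $\xi:=1/4$ if $\sigma=1$, and $\xi:=\chi(y)$ if $\sigma=-1$.

The first family has Type~I sites, placed by applying Lemma~\ref{lem:alloc}(b) to the pairs $(r_j,\gamma_j)$ with $j$ admissible. The second has Type~II sites, placed using $(r_j',\gamma_j')$. The lemma applies because $\sum_jv_j\leq2$. Within each family all signs vary freely, and $f$ does not depend on them.

\step{2} We check that these distributions lie in $\cP$. The density is smooth and positive and $\xi$ is continuous, so (A.1) and (A.5) hold. The background and the non-zero sites have total mass and $\rho$th moment $\lesssim\alpha+\beta$. Hence the multiple in $f^{(0)}$ is positive, and $\E\|X\|^\rho\leq2\leq M_0$.

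For (A.3), the sum of bumps added to $\chi(y)$ has $i$th derivatives $\lesssim c_2\delta h^{-i}$ for $i\leq3$, and $\delta\leq h^2$. So for small $c_2$ we have $|\xi|\leq1/4$ everywhere. Moreover, on each shell $\{|y|<1/4\}$ that meets $\cS$, the radial derivative of $\xi$ is at least $1/2\geq\epsilon_0M_0$, and the gradient and Hessian have norm at most $2$. On $\cS$ we have $|y|\leq c_2\delta$ at Type~I sites and $y=0$ elsewhere. Thus these shells contain $\cS^{2\epsilon_0}$; they are more than unit distance apart. Since $\ddot y$ is constant, the variation of $\ddot\xi$ over distance $r$ within a shell is
\[
\lesssim c_2\,\omega(h)\min(1,r/h)\leq c_2\,\omega(r).
\]
For small $c_2$ it is at most $\omega(r)$, and we recall that $\omega(g(\epsilon))\leq\epsilon$. Within distance $3/2$ of a Type~II site, $f\leq v_j$ and so $|\xi|\geq1/\ell(v_j)\geq1/\ell(f)$. Everywhere else $|\xi|\geq\min(1/4,t/2)$, which is at least $\epsilon_0/2\geq1/\ell(f)$ outside $\cS^{\epsilon_0}$.

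For (A.2), the set $\cS$ is non-empty because of the origin, and $f\leq1$ on it. Near points of $\cS$ that are not at Type~I sites, only the background is present. It satisfies~\eqref{eq:A2} when $\epsilon_*$ is small, since $\ell\geq2/\epsilon_*$. At a Type~I site, the patches vanish on $\cS$, because $|\xi|\geq c_2\delta/2$ on their supports. The layer equals $\alpha v'$ on $\cS$, because $c_2\delta\leq s'/2$. Hence $\alpha v'\leq f(x_0)\leq v'$, and the right-hand side of~\eqref{eq:A2} is at least $\alpha v'\ell(v')$. By~\eqref{eq:vprime}, and since $s=\delta$ when patches are present, the first two derivatives of the layer, the patches and the background are respectively at most
\[
C_d\,\alpha v'\max\{4,\,2K\ell(v')/C_1^2\},\qquad C_dKc_2^{-2}\alpha^2v'\ell(v'),\qquad C_d\,\beta,
\]
where $C_d$ depends only on $d$. With our order of choices, each is at most $\alpha v'\ell(v')/3$, and~\eqref{eq:A2} holds. We may also arrange that $\alpha v'\ell(v')\leq\alpha\tilde\ell(1)\leq1$. Then $f$, $\dot f$ and $\ddot f$ are bounded in terms of $d$ alone.

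The minimal mass condition can be checked separately for each term of $f$. It is clear for the background, whose logarithm is $1$-Lipschitz. The patches vanish outside $\cS^{\epsilon_0}$, since $t\leq3c_2\delta$ on their supports. Consider any other term that is positive at $x\notin\cS^{\epsilon_0}$, and the set on which it is at least its value at $x$. This set is either a ball of radius at least $1/2$, or a spherical shell containing both $x$ and the point of $\cS$ on the same ray, and so of thickness at least $\epsilon_0$. In both cases, for $r\leq\epsilon_0$, its intersection with $B_r(x)$ contains a ball of radius $r/2$. The condition therefore holds if $\epsilon_*\leq2^{-d}$.

\step{3} We apply Assouad's argument. To each sign we attach a set $D$ on which $\xi$ has that sign and $|\xi|\geq\varepsilon$, whatever the other signs are. For $\sigma_m$ at a Type~I site, take $D:=\{\|x-x_m\|\leq h/32,\ |y|\leq c_2\delta/4\}$ and $\varepsilon:=c_2\delta/2$. Here $f\geq\alpha^2v$, so $P_X(D)\gtrsim vh^{d-1}\delta$. At a Type~II site, take $D:=B_{1/2}(z)$ and $\varepsilon:=2^{-j/2}/4$. The sets $D$ are disjoint. The sum of $\varepsilon P_X(D)$ over one site is $\gtrsim r_j$ for Type~I, and $\gtrsim r_j'$ for Type~II.

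Since $\eta\in[1/4,3/4]$, changing $\xi$ to $\xi'$ changes the law of the sample by a Kullback--Leibler divergence of at most $6n\int(\xi-\xi')^2\,dP_X$. For a single change of sign this is
\[
\lesssim n\delta^2\alpha vh^{d-1}(h\wedge s)+n\beta\qquad\text{or}\qquad\lesssim n2^{-j}\alpha v_j+n\beta,
\]
according to the type. Both bounds equal $\alpha+n\beta$, so by Pinsker's inequality we may assume that the total variation distance is at most $1/2$. For $x\in D$ and any classifier, the probability of disagreeing with $\CB(x)$, averaged over all signs, is then at least $1/4$. The average excess risk is thus at least $\frac12\sum_D\varepsilon P_X(D)$, and this holds even if the classifier knows $f$. By Lemma~\ref{lem:alloc}(b), the minimax risk is
\[
\gtrsim\max\Bigl(\sum_{j\text{ admissible}}\Lambda_j,\ \Sigma_2\Bigr)^{1/p}.
\]

\step{4} It remains to show that the admissible levels account for a constant fraction of $\Sigma_1$. If $\rho>6$, then $\Sigma_1\asymp\Lambda_J$ by Lemma~\ref{lem:top} in the appendix, and $J$ is admissible because $\tilde\ell(v_J)\leq K$.

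Let $\rho\leq6$, and suppose that $j\geq j_0+2$ is not admissible. Then $\tilde\ell(v_j)>\ell(v_{j-1})$, so the supremum defining $\tilde\ell(v_j)$ is unchanged if it is restricted to $v'\leq v_{j-1}$. Hence $\tilde\ell(v_j)=\tilde\ell(v_{j-1})/2$, that is, $s_j=\sqrt2\,s_{j-1}$. By \eqref{eq:h} and~\eqref{eq:scale},
\[
2\leq(h_{j-1}/h_j)^d(\delta_{j-1}/\delta_j)^2\leq(\delta_{j-1}/\delta_j)^{(d+4)/2}.
\]
Since $\Lambda_j=v_j\delta_j^{2p}s_j^{1-p}$, we obtain
\[
\log_2\frac{\Lambda_j}{\Lambda_{j-1}}\leq1-\frac{4p}{d+4}-\frac{p-1}2=\frac d{d+4}\Bigl(1-\frac{12+d}{2\rho}\Bigr)<0.
\]
Also $\Lambda_{j_0+1}\asymp\Lambda_{j_0}$. So the sum over any maximal run of inadmissible levels is at most a constant multiple of the admissible term that precedes it. The theorem follows from~\eqref{eq:discrete}.\qed

\subsection{Proof of Theorem~\ref{thm:knn}}

In this proof, redefine $v_j:=2^jk/n$, $\gamma_j:=2^{-4j/d}$ and $r_j:=v_j\gamma_j$, for $0\leq j\leq N:=\lfloor\log_2(n/k)\rfloor$. Since $4p/d=4/d+4/\rho$, we have
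\[
\Sigma=\sum_jv_j\gamma_j^p\asymp\Phi(k/n)^p\qquad\text{and}\qquad\gamma_N^p\leq2\Sigma.
\]
Let $\varrho=\varrho(x)$ be the distance from $x$ to its $(k+1)$th nearest neighbour, with $\varrho:=\infty$ if $k=n$. Let $\xi_r(x)$ be the $P_X$-average of $\xi$ over $B_r(x)$. Given $\varrho$, the number of ones among the $k$ nearest labels is $\mathrm{Bin}(k,1/2+\xi_\varrho(x))$; this representation is standard \citep[e.g.][]{CD14}.

\medskip
(i) We may assume that $k<n$. For each fixed $M>0$, Chernoff's bound gives
\begin{equation}\label{eq:radius}
\Prob(\varrho>r)\lesssim\bigl\{k/\bigl(nP_X(B_r(x))\bigr)\bigr\}^M.
\end{equation}
Let $c_3:=c_1(\sup\ell)^{-1/2}$, and use a grid of cubes $G$ of diameter $c_3/4$. We show that each cube with $P_X(G)>0$ contributes $\lesssim P_X(G)(1/k+u_G)$ to the excess risk, where $u_G:=\min\{1,k/(nP_X(G))\}^{4/d}$.

Suppose that some $x'\in G$ has $f(x')>0$ and $t(x')\leq c_3$. By Lemma~\ref{lem:density}, $f\asymp P_X(G)$ and $\|\dot f\|\lesssim f$ on $B_{c_3}(x')$. A Taylor expansion then gives $|\xi_r(x)-\xi(x)|\lesssim r^2$ for $x\in G$ and $r\leq c_3/2$. For a small constant $c$, this difference is at most $|\xi(x)|/2$ whenever $r\leq c|\xi(x)|^{1/2}$. By Hoeffding's inequality and~\eqref{eq:radius} with $M=8/d$, the probability of disagreeing with $\CB(x)$ is
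\[
\lesssim e^{-k\xi(x)^2/2}+u_G^2/\xi(x)^4\lesssim(1/k+u_G)^2/\xi(x)^4.
\]
The cube therefore contributes $\lesssim P_X(G)\int_GH(|\xi|,1/k+u_G)\,dx$, and~\eqref{eq:lines} gives the claim. If there is no such $x'$, let $x\in G$ have $f(x)>0$. By~\eqref{eq:sign}, $\xi$ has constant sign and $|\xi|\gtrsim1$ on $B_{c_3/2}(x)\cap\{f>0\}$. This ball contains $G$. Hoeffding's inequality and~\eqref{eq:radius} with $M=4/d$ now bound the probability of disagreement by a multiple of $1/k+u_G$, and the claim again follows.

If $j=0$ or $P_X(G)\geq v_j$, then $u_G\leq\gamma_j$. Otherwise $P_X(G)u_G\leq2\max_{i<j}r_i$. So Lemma~\ref{lem:alloc}(a) gives $\sum_GP_X(G)u_G\lesssim\Phi(k/n)$, as required.

\medskip
(ii) Use the construction of Section~\ref{sec:prooflower}, with sites at which $\xi=\chi(y)$ and $f^{(z)}=\alpha v\varphi(2y)$ for some $v\leq1$. These are Type~I sites with $v'=v$, $s'=1/2$ and no bumps or patches, so Step~2 there applies. For fixed $n$ the excess risk is continuous as $\beta\searrow0$, and we may calculate with $\beta=0$.

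Let $C_2$ be a large constant, and suppose first that $k\leq n/(2C_2)$. Consider a site with $v\geq C_2k/n$. If $|y(x)|\leq1/8$ and $r\leq1/10$, then $f=\alpha v$ and $\xi=y$ on $B_r(x)$, so $\xi_r(x)\geq y(x)+r^2/12$. The variable $P_X(B_\varrho(x))$ is the $(k+1)$th smallest of $n$ independent uniform variables. By Markov's inequality, it is less than $k/(4n)$ with probability at most $1/4$, and it exceeds $8k/n$ with probability at most $1/4$. So with probability at least $1/2$,
\[
\{k/(nv)\}^{1/d}\lesssim\varrho\leq1/10.
\]
Let $c$ be a small constant, and let $-c[k^{-1/2}+\{k/(nv)\}^{2/d}]\leq y(x)<0$. On the event above, $\xi_\varrho(x)\geq-ck^{-1/2}$. Comparing with $\mathrm{Bin}(k,1/2)$ by Pinsker's inequality, we see that the vote is then one, and so incorrect, with conditional probability at least $1/4$. The site therefore contributes $\gtrsim v[1/k+\{k/(nv)\}^{4/d}]$.

A single site with $v=1$ gives the lower bound $1/k$. Lemma~\ref{lem:alloc}(b), applied to the levels with $2^j\geq C_2$, gives the lower bound $\Phi(k/n)$, since only boundedly many terms of $\Sigma$ are omitted and each is comparable to the first one retained.

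Finally, suppose that $k>n/(2C_2)$. Take one non-zero site, with $\xi\equiv1/4$ and $f^{(z)}$ a multiple of $\varphi(\|x-z\|)$ whose mass is a small constant not exceeding $1/(32C_2)$. All other mass lies where $\xi=-1/4$. For $x\in B_1(z)$, with probability at least $3/4$ we have $P_X(B_\varrho(x))\geq1/(8C_2)$, and hence $\xi_\varrho(x)\leq-1/8$. By Markov's inequality, the vote is then zero with probability at least $1/4$. The excess risk is therefore $\gtrsim1$, which completes the proof.\qed

\appendix
\section{Evaluation of the rate}

For $v\in[1/n,1]$, we have $hw\leq h\wedge s\leq h$, where the arguments $n$ and $v$ are suppressed. So~\eqref{eq:h} gives
\begin{equation}\label{eq:sandwich}
nvw\,h^d\delta^2\leq1\leq nv\,h^d\delta^2.
\end{equation}

\begin{lemma}\label{lem:top}
Suppose that, for some $\beta\in(0,\rho/2)$, we have $b(h')/b(h)\lesssim(h'/h)^\beta$ whenever $0<h\leq h'\leq1$. Then $\Sigma_1\asymp\Lambda_J\asymp b(h_*)^{2p}$. In particular, this holds if $\rho>6$.
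\end{lemma}

\begin{proof}
Let $\delta_*:=b(h_*)$. By~\eqref{eq:sandwich}, $h_j\geq h_*$ and
\[
(\delta_j/\delta_*)^{2+d/\beta}\lesssim(h_j/h_*)^d(\delta_j/\delta_*)^2\leq1/(v_jw_j).
\]
Hence $\Lambda_j\lesssim\delta_*^{2p}v_j^{1-\nu}w_j^{-p}$, where $\nu:=2\beta p/(2\beta+d)<1$. Since $w(v)=v^{o(1)}$, it follows that $\Sigma_1\lesssim\delta_*^{2p}$. Conversely, $\Sigma_1\geq\Lambda_J\geq\delta_*^{2p}/2$. When $\rho>6$, we may take $\beta=3$ by~\eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
We have $n\Sigma_2=\sum_{j\leq J'}2^{j(1-p/2)}$ and $2^{J'}\leq\ell(1/n)^2$. So $n\Sigma_2=n^{o(1)}$, and $n\Sigma_2\asymp1$ if $\ell$ is bounded or $\rho<d$. Recall also that $n\Sigma_1\geq1$.

(i) Here $4p<d+4$, so $\Sigma_2$ is negligible compared with $n^{-4p/(d+4)}$ and with $b(h_*)^{2p}=n^{-4p/(d+4)+o(1)}$. Substituting $h^2=\delta\,\omega(1)/\omega(h)$ in~\eqref{eq:sandwich} gives
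\[
n^{4p/(d+4)}\delta^{2p}s^{1-p}\leq(vw)^{-4p/(d+4)}w^{1-p}\{\omega(h)/\omega(1)\}^{2dp/(d+4)}.
\]
The last factor is at most one, and it tends to zero for fixed $v$. The remaining factor is integrable over $(0,1)$. The first claim follows by dominated convergence. If $\omega(2r)/\omega(r)\to1$, then the growth condition in Lemma~\ref{lem:top} holds for every $\beta>2$. The second claim follows from that lemma, because $b(h_*)^2\asymp n^{-4/(d+4)}\omega(h_*)^{2d/(d+4)}$.

(ii), (iii) By~\eqref{eq:rj},
\begin{equation}\label{eq:terms}
n\Lambda_j=\frac{\delta_j^{2p-2}}{h_j^{d-1}(h_j\wedge s_j)s_j^{p-1}}\leq h_j^{1-d}b(h_j)^{p-2},
\end{equation}
with equality when $j\leq j_0$. If $\ell$ is bounded, then $s_j\asymp1$ and $h_J\asymp h_*$, so $n\Lambda_j\asymp h_j^{d(4/\rho-1)}\omega(h_j)^{2d/\rho}$. By~\eqref{eq:hscale},
\[
n\Sigma_1\asymp\int_{h_*}^1h^{d(4/\rho-1)}\omega(h)^{2d/\rho}\,\frac{dh}h.
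\]
This gives (ii) and the first case of (iii). For general $\ell$, note that $h^{1-d}b(h)^{p-2}=h^{2d/\rho-d-1+o(1)}$ as $h\searrow0$. If $\rho<2d/(d+1)\leq d$, the exponent is positive, so $n\Sigma_1\lesssim1$ by \eqref{eq:terms} and~\eqref{eq:hscale}. This gives the second case.

(iv) Let $\bar h_j$ solve $2^jh^{d-1}b(h)^3=1$; it does not depend on $n$. Since $\ell$ is unbounded, $w_j\to0$ as $n\to\infty$ for each fixed $j$. For large $n$ we therefore have $h_j=\bar h_j$ and $j\leq j_0$. By~\eqref{eq:terms},
\[
\liminf_{n\to\infty}n\Sigma_1\geq\bar h_j^{1-d}b(\bar h_j)^{p-2}.
\]
The right-hand side tends to infinity with $j$, because $2d/\rho-d-1<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Audibert and Tsybakov(2007)]{AT07}
Audibert, J.-Y. and Tsybakov, A.~B. (2007). Fast learning rates for plug-in classifiers. \emph{Ann. Statist.}, \textbf{35}, 608--633.

\bibitem[Cannings, Berrett and Samworth(2020)]{CBS20}
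Cannings, T.~I., Berrett, T.~B. and Samworth, R.~J. (2020). Local nearest neighbour classification with applications to semi-supervised learning. \emph{Ann. Statist.}, \textbf{48}, 1789--1814. arXiv:1704.00642.

\bibitem[Chaudhuri and Dasgupta(2014)]{CD14}
Chaudhuri, K. and Dasgupta, S. (2014). Rates of convergence for nearest neighbor classification. \emph{Advances in Neural Information Processing Systems}, \textbf{27}, 3437--3445.

\bibitem[Cover and Hart(1967)]{Cover67}
Cover, T.~M. and Hart, P.~E. (1967). Nearest neighbor pattern classification. \emph{IEEE Trans. Inform. Theory}, \textbf{13}, 21--27.

\bibitem[Fix and Hodges(1951)]{Fix51}
Fix, E. and Hodges, J.~L. (1951). Discriminatory analysis, nonparametric discrimination: consistency properties. Technical Report 4, USAF School of Aviation Medicine.

\bibitem[Forster and Warmuth(2002)]{FW02}
Forster, J. and Warmuth, M.~K. (2002). Relative expected instantaneous loss bounds. \emph{J. Comput. System Sci.}, \textbf{64}, 76--102.

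\bibitem[Gadat, Klein and Marteau(2016)]{GKM16}
Gadat, S., Klein, T. and Marteau, C. (2016). Classification in general finite dimensional spaces with the $k$-nearest neighbor rule. \emph{Ann. Statist.}, \textbf{44}, 982--1009.

\bibitem[Glaeser(1963)]{Glaeser63}
Glaeser, G. (1963). Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier}, \textbf{13}, 203--210.

\bibitem[Kohler, Krzy\.zak and Walk(2009)]{KKW09}
Kohler, M., Krzy\.zak, A. and Walk, H. (2009). Optimal global rates of convergence for nonparametric regression with unbounded data. \emph{J. Statist. Plann. Inference}, \textbf{139}, 1286--1296.

\bibitem[Massart(2007)]{Massart07}
Massart, P. (2007). \emph{Concentration Inequalities and Model Selection}. Springer, Berlin.

\bibitem[Reeve, Cannings and Samworth(2021)]{RCS21}
Reeve, H.~W.~J., Cannings, T.~I. and Samworth, R.~J. (2021). Adaptive transfer learning. \emph{Ann. Statist.}, \textbf{49}, 3618--3649.

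\bibitem[Sacks and Ylvisaker(1978)]{SY78}
Sacks, J. and Ylvisaker, D. (1978). Linear estimation for approximately linear models. \emph{Ann. Statist.}, \textbf{6}, 1122--1137.

\bibitem[Samworth(2012)]{Samworth12}
Samworth, R.~J. (2012). Optimal weighted nearest neighbour classifiers. \emph{Ann. Statist.}, \textbf{40}, 2733--2763.

\bibitem[Stone(1977)]{Stone77}
Stone, C.~J. (1977). Consistent nonparametric regression. \emph{Ann. Statist.}, \textbf{5}, 595--620.

\bibitem[Zamolodtchikov(2026)]{Zam26}
Zamolodtchikov, P. (2026). A minimax theory of nonparametric regression under covariate shift. arXiv:2603.05897.

\bibitem[Zhao and Lai(2021)]{ZL21}
Zhao, P. and Lai, L. (2021). Minimax rate optimal adaptive nearest neighbor classification and regression. \emph{IEEE Trans. Inform. Theory}, \textbf{67}, 3155--3182.

\end{thebibliography}

\end{document}
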